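\documentclass[a4paper,reqno,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.3in]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{Ex}[equation]{Example}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tot}{Tot}
\newcommand{\A}{\mathbf A}
\newcommand{\PP}{\mathbf P}
\newcommand{\Gm}{\mathbf G_m}
\newcommand{\OO}{\mathcal O}
\newcommand{\V}{\mathscr V}

\title{\bfseries A short proof of the criterion for affine spaces in projective bundles over the projective line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
Van Dobben de Bruyn determined when a union of relative hyperplanes in a projective bundle over $\PP^1$ has complement $\A^n$. We give a short proof of his theorem over any field, without blowups or intersection theory. The complement is the locus in a vector bundle where one linear form equals~$1$ and another is nonzero. One coordinate can be read off from this description, a second is found by minimising the order of vanishing of a $2$-form, and the others come from linear algebra.
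\end{abstract}

\section{Introduction}
An open subset of a projective variety can be an affine space without having any evident coordinates. A family of examples was found by van Dobben de Bruyn \cite{vDdB} inside projective bundles $\pi \colon \PP(\mathscr E) \to \PP^1$ over a field~$k$. Write $f$ and $h$ for the classes of $\pi^*\OO(1)$ and $\OO_{\PP(\mathscr E)}(1)$, which form a basis of the Picard group. The purpose of this paper is to give a simpler proof of his result:

\begin{thm}[{\cite[Thm.~1]{vDdB}}]\label{thm main}
Let $X = \PP(\mathscr E)$ for a vector bundle $\mathscr E$ of rank $n \geq 2$ on $\PP^1$, and let $U \subseteq X$ be the complement of $s$ distinct irreducible divisors $D_i \sim d_if + h$. The following are equivalent:
\begin{itemize}
\item[\upshape(i)] $U \cong \A^n$;
\item[\upshape(ii)] $s = 2$, $\lvert d_2 - d_1 \rvert = 1$, and the set $W \subseteq \PP^1$ over which $D_1$ and $D_2$ have the same fibre consists of a single $k$-rational point.
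\end{itemize}
\end{thm}

Rationality of the point is implicit in \cite{vDdB}, and cannot be dropped (Example~\ref{Ex rational}). In the implication (i)~$\Rightarrow$~(ii) it is part of what we prove, also when $k$ is imperfect.

\subsection*{Relation to earlier work}
The substantial implication is (ii)~$\Rightarrow$~(i). In \cite{vDdB}, it is reduced to rank~$2$ by describing the blowup of a projective bundle along a subbundle. The surface case is then settled by resolving a pencil through a chain of blowups, computing the dual graph of the boundary, and contracting a second chain of curves.

We keep the idea of reducing to rank~$2$, and our first coordinate $x$ is the function defining that pencil. However, in our description of $U$ the reduction amounts to taking the image of a map of vector bundles, and all the surface geometry is replaced by Lemma~\ref{Lem plane}. For (i)~$\Rightarrow$~(ii), the Picard group argument is that of \cite{vDdB}, and our Euler characteristic count is a fibrewise version of his computation in the Grothendieck ring.

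For affine surfaces, Lemma~\ref{Lem plane} is a special case of results of Kambayashi and Miyanishi \cite{KM} and of Russell and Sathaye \cite[Thm.~2.3.1]{RS}. The substitution $w \mapsto (w-c)/x$ in its proof is the classical N\'eron blowup, or affine modification \cite{KZ}, and measuring its effect by differentials is in the spirit of N\'eron's smoothening process. We use none of this theory, since the lemma has a direct proof of a few lines that does not need affineness.

Theorem~\ref{thm main} was motivated by Alp\"oge's counterexample to the Jacobian conjecture \cite{Alpoge}. That special case has been treated in \cite{Tao} and in the other posts listed in \cite[\S1]{vDdB}. We have not compared our argument with each of these, and claim no novelty in that case.

\subsection*{Outline of the paper}
In \S\ref{Sec lemmas}, we prove two lemmas: the first recognises the affine plane, and the second is needed only when $k$ is not algebraically closed. Theorem~\ref{thm main} is proved in \S\ref{Sec criterion}. The appendix, which is not part of the proof, illustrates the construction on Alp\"oge's example.

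\section{Two lemmas on affine spaces}\label{Sec lemmas}
A \emph{variety} is an integral separated $k$-scheme of finite type. Apart from basic properties of divisors and vector bundles, the paper uses three textbook facts.
\begin{itemize}
\item Zariski's main theorem: a birational morphism with finite fibres from a variety to a normal variety is an open immersion \cite[Cor.~4.4.9]{EGA}.
\item Every vector bundle on $\PP^1$ is a direct sum of line bundles \cite{HM}.
\item Over $\bar k$, the compactly supported $\ell$-adic Euler characteristic $\chi$ is additive on finite partitions into locally closed subsets, is multiplicative on products, and has $\chi(\A^m) = 1$ \cite[Ch.~VI]{Milne}. In particular, $\chi(\Gm) = 0$.
\end{itemize}

\begin{Lemma}\label{Lem plane}
Let $x$ and $y$ be regular functions on a smooth variety $S$. Suppose that the zero scheme $F$ of $x$ is isomorphic to $\A^1$, and that $(x,y)$ restricts to an isomorphism $S \setminus F \to \Gm \times \A^1$. Then $S \cong \A^2$.
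\end{Lemma}

\begin{proof}
Consider the regular functions $w$ on $S$ for which $(x,w)$ restricts to an isomorphism $S \setminus F \to \Gm \times \A^1$; the function $y$ is one of them. For each of these, $dx \wedge dw$ is a nonzero regular $2$-form on $S$. Choose $w$ so that its order of vanishing along $F$ is minimal.

If $w|_F$ were a constant $c \in k$, then $w' = (w-c)/x$ would be another such function, and
\[
dx \wedge dw = x \, dx \wedge dw'
\]
would contradict minimality. So $w|_F$ is a nonconstant polynomial on $F \cong \A^1$, and $(x,w)$ maps $F$ onto $\{0\} \times \A^1$ with finite fibres. Hence the birational morphism $(x,w) \colon S \to \A^2$ is surjective with finite fibres. By Zariski's main theorem, it is an isomorphism.
\end{proof}

\begin{Lemma}\label{Lem rational}
Let $x, y \in k[t_1,\ldots,t_n]$ be algebraically independent, and let $\beta \in \bar k$. If $y$ is constant on the subscheme $\{x = \beta y\}$ of $\A^n_{\bar k}$, then $\beta \in k$.
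\end{Lemma}

\begin{proof}
Write $y - c = g \cdot (x - \beta y)$ with $c \in \bar k$ and $g \in \bar k[t_1,\ldots,t_n]$. If $\beta \notin k$, then every monomial of $y$ occurs in $x - \beta y$, so $\deg(x - \beta y) \geq \deg y$. This forces $g$ to be constant, which is impossible because $x$ and $y$ remain algebraically independent over~$\bar k$.
\end{proof}

\section{The criterion}\label{Sec criterion}
Let $X$ and $U$ be as in Theorem~\ref{thm main}. The classes of the $D_i$ define a map $\mathbf Z^s \to \Pic(X)$ with kernel $\OO(U)^\times/k^\times$ and cokernel $\Pic(U)$. If $U \cong \A^n$, both groups vanish, so $s = 2$ and the determinant $d_1 - d_2$ is $\pm 1$. For both implications, we may therefore assume that $s = 2$ and $d_2 = d_1 + 1$.

As in \cite{vDdB}, the bundle $\PP(\mathscr E)$ parametrises rank~$1$ quotients of $\mathscr E$. Equivalently, it parametrises lines in the fibres of $\V = \mathscr E(d_1)^\vee$. Since
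\[
H^0(X,\OO(D_i)) \cong H^0(\PP^1,\mathscr E(d_i)) = \Hom(\V,\OO(d_i - d_1)),
\]
the divisors $D_1$ and $D_2$ are cut out by linear forms
\[
a \colon \V \to \OO, \qquad b \colon \V \to \OO(1).
\]
Both are surjective: otherwise the irreducible divisor $D_i$ would contain, hence equal, a fibre of $\pi$. The set $W$ is the closed locus where $(a,b) \colon \V \to \OO \oplus \OO(1)$ is not surjective, and it is finite because $D_1 \neq D_2$.

A line on which $a$ is nonzero contains a unique vector $v$ with $a(v) = 1$. Writing $\Tot(\V)$ for the total space of vectors in $\V$, we obtain
\begin{equation}\label{Eq U}
U = \{ v \in \Tot(\V) \mid a(v) = 1,\ b(v) \neq 0 \}.
\end{equation}
Thus $b$ trivialises $\pi^*\OO(1)$ on $U$, and the homogeneous coordinates $T_0, T_1$ of $\PP^1$ give regular functions
\[
x = T_0/b, \qquad y = T_1/b
\]
on $U$. They have no common zero, and $\pi|_U = [x:y]$.

\begin{Lemma}\label{Lem fibres}
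Let $\V$ be any vector bundle of rank $n$ on $\PP^1$ with surjections $a$ and $b$ as above for which $W$ is finite. Then \eqref{Eq U} defines a smooth variety $U$, and:
\begin{itemize}
\item[\upshape(a)] Its fibre over a point $p \in \PP^1(k)$ is $\A^{n-1}$ if $p \in W$, and $\Gm \times \A^{n-2}$ otherwise.
\item[\upshape(b)] Over $B = \PP^1 \setminus (W \cup \{[0:1]\}) \subseteq \Spec k[T_1/T_0]$, there is an isomorphism $U|_B \cong \Gm \times B \times \A^{n-2}$ whose first two components are $x$ and $y/x$.
\end{itemize}
\end{Lemma}

\begin{proof}
The scheme $U$ is a nonempty open subset of the $\A^{n-1}$-bundle $\{a = 1\}$ over $\PP^1$, hence a smooth variety. Over $p \in W$, the form $b$ is a nonzero multiple of $a$, so the condition $b \neq 0$ is redundant; elsewhere the two forms are independent. This gives (a). As $B$ is the spectrum of a principal ideal domain, the surjection $(a, b/T_0) \colon \V|_B \to \OO_B^2$ extends to an isomorphism $\V|_B \cong \OO_B^n$. This gives (b), since $x = (b/T_0)^{-1}$ and $y/x = T_1/T_0$.
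\end{proof}

The following statement now completes the proof of Theorem~\ref{thm main}.

\begin{Thm}\label{Thm criterion}
The variety \eqref{Eq U} is isomorphic to $\A^n$ if and only if $W$ consists of a single $k$-rational point.
\end{Thm}

\begin{proof}
Suppose that $U \cong \A^n$. Lemma~\ref{Lem fibres}, applied over $\bar k$, partitions $U_{\bar k}$ into one copy of $\A^{n-1}$ for each point of $W(\bar k)$ and finitely many pieces with a factor $\Gm$. Hence
\[
\# W(\bar k) = \chi(U_{\bar k}) = 1.
\]
To see that this point is rational, we may assume that it is $[\beta:1]$ for some $\beta \in \bar k$. The function $y$ has no zero on the fibre $\{x = \beta y\} \cong \A^{n-1}_{\bar k}$, so it is constant there. Since $x$ and $y$ are algebraically independent by Lemma~\ref{Lem fibres}(b), Lemma~\ref{Lem rational} gives $\beta \in k$.

For the converse, choose coordinates on $\PP^1$ with $W = \{[0:1]\}$. Let $\V'$ and $\mathscr N$ be the image and kernel of $(a,b) \colon \V \to \OO \oplus \OO(1)$. They are torsion-free, hence vector bundles, of ranks $2$ and $n-2$. The forms $a$ and $b$ factor through $\V'$, where they define the same set~$W$. So Lemma~\ref{Lem fibres} applies to
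\[
S = \{ v \in \Tot(\V') \mid a(v) = 1,\ b(v) \neq 0 \}.
\]
The zero scheme $F$ of $x$ on $S$ is the fibre over $[0:1]$, which is $\A^1$ by~(a). By~(b), the pair $(x,y/x)$, and therefore also $(x,y)$, identifies $S \setminus F$ with $\Gm \times \A^1$. Lemma~\ref{Lem plane} gives $S \cong \A^2$.

Finally, $U$ is the preimage of $S$ under $\Tot(\V) \to \Tot(\V')$. Let $\rho \colon S \to \PP^1$ be the projection. As $S$ is affine, the tautological section of $\rho^*\V'$ lifts to $\rho^*\V$, and subtracting a lift identifies $U$ with $\Tot(\rho^*\mathscr N)$. The bundle $\rho^*\mathscr N$ is a sum of line bundles on $\A^2$, hence trivial. Therefore $U \cong S \times \A^{n-2} \cong \A^n$.
\end{proof}

\begin{Ex}\label{Ex rational}
Let $P \in k[T_0,T_1]$ be an irreducible form of degree $q \geq 2$. On $\V = \OO \oplus \OO(1-q)$, take $a(v_1,v_2) = v_1$ and $b(v_1,v_2) = T_1v_1 + Pv_2$. Then $W$ is the single closed point $\{P = 0\}$, but $U \not\cong \A^2$ by Theorem~\ref{Thm criterion}. If $P$ is purely inseparable, $W$ even has a single geometric point.
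\end{Ex}

\appendix
\section{Coordinates for the counterexample to the Jacobian conjecture}
The proof of Lemma~\ref{Lem plane} is effective: start from $w = y$, and replace $w$ by $(w-c)/x$ for as long as it restricts to a constant $c$ on $F$. We carry this out in characteristic~$0$ for the example of \cite[Appendix]{vDdB}.

View $\PP^1 \times \PP^2$ as the space of pairs of binary forms $L = T_0u + T_1v$ and $Q = z_0u^2 + z_1uv + z_2v^2$, each up to scaling. Let $a$ be the coefficient of $u^2v$ in $LQ$, and let $b$ be the resultant of $L$ and $Q$. These have bidegrees $(1,1)$ and $(2,1)$, so every point of $U$ has a unique representative with $a = b = 1$, for which $(T_0,T_1) = (x,y)$. Thus
\[
U = \{\, yz_0 + xz_1 = 1,\ \ y^2z_0 - xyz_1 + x^2z_2 = 1 \,\} \subseteq \A^5.
\]
The cross product of the two rows of coefficients is $x \cdot (x^2,-xy,-2y^2)$. Hence $W = \{[0:1]\}$, and $(x^2,-xy,-2y^2)$ generates $\rho^*\mathscr N$. The function $w = (y-1)/x = 2yz_1 - xz_2$ is nonconstant on $\{x = 0\}$, so one step suffices. Solving the linear equations with $y = 1 + xw$ gives coordinates $(x,w,z)$ on $U$:
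\[
2z_0 = 2 - 3xw - x^2z, \qquad 2z_1 = w + 3xw^2 + xyz, \qquad z_2 = w^2(4+3xw) + y^2z.
\]
Up to scalars, the other three coefficients of $LQ$ are
\begin{align*}
yz_2 &= (1+xw)^3z + w^2(1+xw)(4+3xw),\\
2(yz_1 + xz_2) &= w + 3x(1+xw)^2z + 3xw^2(4+3xw),\\
2xz_0 &= 2x - 3x^2w - x^3z,
\end{align*}
which are the polynomials of \cite{Alpoge}.

\end{document}
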